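\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\FD}{\widehat{\Gamma}_{\mathrm{FD}}}
\newcommand{\qand}{\quad\textrm{and}\quad}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bohr sets in triple products without compactification]
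{Bohr sets in triple products without compactification or Fourier expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bj\"orklund and Griesmer on Bohr sets in
level sets of averaged matrix coefficients, and hence of their effective results
on triple products in amenable groups. The Bohr set is defined by a largest
invariant subspace on which a given vector has energy at least a fixed multiple
of the dimension. The only substantial tool is the spectral theorem for compact
operators. The proof covers all discrete groups and all Fourier--Stieltjes means,
and gives somewhat better bounds.
\end{abstract}

\maketitle

\section{Main results}

Throughout, $\Gamma$ is a discrete group, not necessarily countable, and all
representations are unitary. We write $\FD$ for the set of equivalence classes of
finite-dimensional irreducible representations of $\Gamma$, and $d_\Gamma$ for
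the least dimension of a non-trivial one ($d_\Gamma=\infty$ if there is none). A
finite set $S\subset\FD$ and a number $\eps>0$ determine the \textbf{Bohr set}
\[
U_{S,\eps}=\big\{\gamma\in\Gamma \,:\, \|\sigma(\gamma)-I\|_{\mathrm{op}}<\eps
\ \textrm{ for all $\sigma\in S$}\big\}.
\]
In particular, $U_{\emptyset,\eps}=\Gamma$. We measure $S$ by its
\textbf{total dimension} $\dim S=\sum_{\sigma\in S}\dim\sigma$. If $S$ omits the
trivial class $[\id]$, then $|S|\le \dim S/d_\Gamma$.

The \textbf{upper asymptotic density} of $A\subset\Gamma$ along a sequence
$(T_n)$ of non-empty finite sets is
\[
\overline{d}_{(T_n)}(A)=\limsup_n\frac{|A\cap T_n|}{|T_n|}.
\]
For amenable $\Gamma$, its supremum over left F\o lner sequences is the
\textbf{upper Banach density} $d^*(A)$. Given a representation $(\cH,\pi)$, let
$P_\pi$ be the orthogonal projection onto the space $\cH^\pi$ of fixed vectors.
We call $(T_n)$ \textbf{ergodic} if $|T_n|^{-1}\sum_{\gamma\in T_n}\pi(\gamma)$
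tends to $P_\pi$ in the weak operator topology for every $\pi$. Left F\o lner
sequences are examples.

\medskip

Suppose that $B\subset\bZ$ and $d^*(B)>0$. Bogolio\`uboff \cite{Bog} found a Bohr
set in $B-B+B-B$, with parameters controlled by the density. Two summands suffice
up to an exceptional set of density zero (F\o lner \cite{Fol}), but the
exceptional set cannot be dispensed with (K\v{r}\'{\i}\v{z} \cite{Kriz}). For
three summands, Hegyv\'ari and Ruzsa \cite{HR} showed that $B+B-B$ contains a
translate of a Bohr set, and asked for bounds on its parameters. Bj\"orklund and
Griesmer \cite{BG} supplied such bounds in every discrete amenable group, by
moving the problem to the Bohr compactification and using Fourier analysis there.

Related three-fold sums in abelian groups have since been studied in
\cite{GLL,BGLL}. For amenable groups, Conant, Hrushovski and Pillay
\cite[Theorem 1.2]{CHP} found translates of Bohr sets in $BBB^{-1}$ by
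model-theoretic methods, with uniform but non-explicit bounds; see also
\cite{CP}. We know of no proof of the effective results in full generality other
than that of \cite{BG}. The purpose of this note is to give a simpler one.

The three theorems below are Theorems 1.1, 1.3 and 1.5 of \cite{BG}, with sharper
bounds. We begin with the combinatorial statement.

\begin{theorem}
\label{thm_comb}
Suppose that $\Gamma$ is amenable, that $(T_n)$ is ergodic, and that
$A,B\subset\Gamma$ satisfy
\[
\overline{d}_{(T_n)}(A)=\alpha>0 \qand d^*(B)=\beta>0.
\]
Then there are $a_o\in A$ and a finite set $S\subset\FD\setminus\{[\id]\}$ such
that
\[
\dim S\le\frac{9(1-\alpha)}{\alpha\beta^2}
\qand
ABB^{-1}\supset a_o\,U_{S,\frac{\beta}{2}}.
\]
In particular, $ABB^{-1}=\Gamma$ if $\alpha=1$ or $d_\Gamma=\infty$.
\end{theorem}

\begin{remark}
The bounds in \cite{BG} have the form
$|S|\le 17(1-\alpha^2)/(d_\Gamma\alpha^2t^2)$, with $t=\beta$ here and
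$t=\beta-r$ below. They follow from ours, because
\[
|S|\le\frac{\dim S}{d_\Gamma}
\qand
\frac{9(1-\alpha)}{\alpha}\le\frac{17(1-\alpha^2)}{\alpha^2}.
\]
It is noted in \cite{CHP} that the statements in \cite{BG} do not bound the
dimensions of the representations in $S$. Ours do, but this gain is incidental:
a bound of the same order on $\dim S$ can also be extracted from the Parseval
estimate in \cite[Section 5]{BG}.
\end{remark}

The dynamical version does not need amenability. If $A$ is uncountable, the set
$AB$ below may fail to be measurable, and $\nu$ is then read as inner measure. We
call an action \textbf{ergodic} if the only fixed vectors in $L^2(\nu)$ are the
constants.

\begin{theorem}
\label{thm_erg}
Suppose that $\Gamma$ acts on a probability space $(Y,\nu)$ preserving $\nu$, and
that $(T_n)$ is ergodic. Let $A\subset\Gamma$ and a measurable set $B\subset Y$
satisfy
\[
\overline{d}_{(T_n)}(A)=\alpha>0 \qand \nu(B)=\beta>0,
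\]
and let $0\le r<\beta$. Then there are $a_o\in A$ and a finite set
$S\subset\FD\setminus\{[\id]\}$ such that
\[
\dim S\le\frac{9(1-\alpha)}{\alpha(\beta-r)^2}
\qand
\big\{\gamma\in\Gamma \,:\, \nu(AB\cap\gamma B)>\beta r\big\}
\supset a_o\,U_{S,\frac{\beta-r}{2}}.
\]
If $\alpha=1$ or $d_\Gamma=\infty$, and the action is ergodic, then $\nu(AB)=1$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{BG}, the last assertion appears without ergodicity
of the action. This hypothesis cannot simply be dropped, since $AB=B$ for a
trivial action. It is not used for any other assertion.
\end{remark}

Both theorems come from a statement about representations. A \textbf{mean} is a
positive unital linear functional $\lambda$ on $\ell^\infty(\Gamma)$. As in
\cite{BG}, we write $\lambda(A)=\lambda(\chi_A)$ and
$\int_A\varphi\,d\lambda=\lambda(\chi_A\varphi)$. We let $L^2(\lambda)$ be the
Hilbert space obtained from $\ell^\infty(\Gamma)$ and the form
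$\langle\varphi,\psi\rangle=\lambda(\varphi\overline{\psi})$ by dividing out the
null vectors and completing.

The \textbf{Fourier--Stieltjes algebra} $\cB(\Gamma)$ is the linear span of the
matrix coefficients $x\mapsto\langle\pi(x)u,v\rangle$ of all representations. It
contains the constants and is closed under products, complex conjugation and
translations. A \textbf{Fourier--Stieltjes mean} is a mean whose restriction to
$\cB(\Gamma)$ is left-invariant.

If $\lambda(A)>0$ and $u$ is a vector in a representation $(\cH,\pi)$, the
\textbf{average of $u$ over $A$} is the vector $u_A\in\cH$ determined by
\begin{equation}
\label{eq_average}
\langle u_A,y\rangle
=\frac{1}{\lambda(A)}\int_A\langle\pi(a)u,y\rangle\,d\lambda(a),
\quad\textrm{for all $y\in\cH$}.
\end{equation}
Clearly $\|u_A\|\le\|u\|$. The following contains the main theorem of \cite{BG}.
Note that $S$ is chosen before the representation and the vector.

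\begin{theorem}
\label{thm_uni}
Let $\lambda$ be a Fourier--Stieltjes mean on $\Gamma$, let $A\subset\Gamma$
satisfy $\lambda(A)=\alpha>0$, and let $0\le r<\beta$. There is a finite set
$S\subset\FD\setminus\{[\id]\}$ with
\[
\dim S\le\frac{9(1-\alpha)}{\alpha(\beta-r)^2}
\]
and with the following property. For every representation $(\cH,\pi)$ and every
unit vector $u\in\cH$ with $\|P_\pi u\|\ge\sqrt{\beta}$, there is $a_o\in A$ such
that
\begin{equation}
\label{eq_incl}
\Big\{\gamma\in\Gamma \,:\,
\frac{1}{\lambda(A)}\int_A\real\langle\pi(a)u,\pi(\gamma)u\rangle\,d\lambda(a)>r
\Big\}\supset a_o\,U_{S,\frac{\beta-r}{2}}.
\end{equation}
If $\alpha=1$ or $d_\Gamma=\infty$, then $S$ is empty and $u_A\in\cH^\pi$ for
every such $u$.
\end{theorem}

The proof in \cite{BG} first splits $\cH$ into its almost periodic and weakly
mixing parts, and discards the latter. It then turns $A$ into a measure on the
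Bohr compactification, shows that this measure has a bounded density, applies the
Peter--Weyl decomposition and Parseval's identity, and returns to $\Gamma$ by an
approximation. None of these steps occurs here. Bessel's inequality shows that
all the averages $u_A$ are images of one vector under Hilbert--Schmidt
intertwiners, and one maximal choice of an invariant subspace then approximates
all of these images at once.

Several ingredients are borrowed. The choice of $a_o$ and the two-term estimate
in Subsection \ref{subsec_proof} are adapted from \cite[Section 5]{BG}, and the
deduction of Theorem \ref{thm_erg} follows \cite[Section 2]{BG}. Finding
finite-dimensional representations in the eigenspaces of a compact intertwiner
goes back to Peter and Weyl \cite{PW}; compact intertwiners are used in the study
of product sets in \cite{BF}. Playing the dimensions of such eigenspaces against
a Hilbert--Schmidt norm is familiar from Gowers \cite{Gow} and Szegedy
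\cite{Sz}, and the maximal choice is a form of the energy increment behind weak
regularity lemmas \cite{FK}. What we contribute is the combination of
Propositions \ref{prop_one} and \ref{prop_two} below as a replacement for
harmonic analysis on a compact group.

\subsection{Organization of the paper}

Section \ref{sec_deduce} derives Theorems \ref{thm_comb} and \ref{thm_erg} from
Theorem \ref{thm_uni}. Section \ref{sec_outline} states the two propositions and
proves Theorem \ref{thm_uni} from them. Their proofs occupy Sections
\ref{sec_one} and \ref{sec_two}.

\section{Proofs of Theorems \ref{thm_comb} and \ref{thm_erg} assuming
Theorem \ref{thm_uni}}
\label{sec_deduce}

Pass to a subsequence along which $|A\cap T_n|/|T_n|\to\alpha$, and let $\lambda$
be a weak* cluster point of the uniform averages over the sets $T_n$. Then
$\lambda(A)=\alpha$, and $\lambda$ takes the value $\langle P_\pi u,v\rangle$ on
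the matrix coefficient $\langle\pi(\cdot)u,v\rangle$. Left translation by
$\gamma$ replaces $v$ with $\pi(\gamma)v$, which leaves this value unchanged. So
$\lambda$ is a Fourier--Stieltjes mean.

We treat the two theorems together. For Theorem \ref{thm_comb}, let $Y=\Gamma$
and let $\nu$ be a left-invariant mean with $\nu(B)=\beta$. Such a mean exists
because each left F\o lner sequence $(F_n)$ yields, as above, a left-invariant
mean giving $B$ the mass $\overline{d}_{(F_n)}(B)$, and the left-invariant means
form a weak* compact set.

In both settings, translation defines a representation $\pi$ on $L^2(\nu)$. The
unit vector $u=\chi_B/\sqrt{\beta}$ satisfies
\[
\|P_\pi u\|\ge\langle u,\one\rangle=\sqrt{\beta}
\qand
\langle\pi(a)u,\pi(\gamma)u\rangle=\frac{\nu(aB\cap\gamma B)}{\beta}.
\]
Take $S$ and $a_o$ from Theorem \ref{thm_uni}. An average over $A$ can exceed $r$
only if one of the averaged values does. Hence, for each
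$\gamma\in a_oU_{S,(\beta-r)/2}$,
\[
\nu(aB\cap\gamma B)>\beta r\quad\textrm{for some $a\in A$}.
\]
This gives the inclusion in Theorem \ref{thm_erg}. For Theorem \ref{thm_comb}, we
take $r=0$ and obtain $aB\cap\gamma B\neq\emptyset$, so that
$\gamma\in ABB^{-1}$.

It remains to prove the last assertion of Theorem \ref{thm_erg}. In that case
$u_A$ is fixed, hence constant, and the constant is
$\langle u_A,\one\rangle=\sqrt{\beta}$. Among the countable sets $A_o\subset A$,
choose one maximizing $\nu(A_oB)$, by taking the union of a maximizing sequence.
The set $D=Y\setminus A_oB$ meets every $aB$, $a\in A$, in a null set. Thus
$\sqrt{\beta}\,\nu(D)=\langle u_A,\chi_D\rangle=0$ by \eqref{eq_average}, and
$\nu(AB)=1$. \qed

\section{An outline of the proof of Theorem \ref{thm_uni}}
\label{sec_outline}

An \textbf{intertwiner} is a bounded $\Gamma$-equivariant linear map between
representations. Its adjoint is again an intertwiner. We write $P_\cW$ for the
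orthogonal projection onto a closed subspace $\cW$.

The \textbf{Hilbert--Schmidt norm} of an operator $J$ is given by
$\|J\|_{\HS}^2=\sup\sum_i\|Je_i\|^2$, where the supremum runs over finite
orthonormal families $(e_i)$. It is unchanged by taking adjoints, and does not
increase under composition with an orthogonal projection. If it is finite, then
$J^*J$ is compact, and the spectral theorem gives
\begin{equation}
\label{eq_spectral}
J^*J=\sum_i s_iP_{\cW_i}
\qand
\|J\|_{\HS}^2=\sum_i s_i\dim\cW_i,
\end{equation}
where the $s_i$ are the distinct positive eigenvalues of $J^*J$ and the $\cW_i$
are the corresponding finite-dimensional eigenspaces. These textbook facts do not
require separability.

The first proposition encodes $A$ in a single vector.

\begin{proposition}
\label{prop_one}
Let $\lambda$ be a Fourier--Stieltjes mean and let $\lambda(A)=\alpha>0$. There
are a representation $(\cE,\rho)$, a fixed vector $\one\in\cE^\rho$ and a vector
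$f\in\cE$ with $\|f\|^2\le(1-\alpha)/\alpha$ for which the following holds. For
every representation $(\cH,\pi)$ and every unit vector $u\in\cH$, there is an
intertwiner $J:\cE\to\cH$ with
\[
\|J\|_{\HS}\le1 \qand u_A=J(\one+f).
\]
\end{proposition}

The second involves neither means nor subsets of $\Gamma$.

\begin{proposition}
\label{prop_two}
Let $(\cE,\rho)$ be a representation, let $f\in\cE$ and let $\delta>0$. There is
an invariant subspace $\cV\subset\cE$ with $\dim\cV\le\|f\|^2/\delta^2$ such that
\[
\|J(f-P_\cV f)\|\le\delta\,\|J\|_{\HS}
\]
for every Hilbert--Schmidt intertwiner $J$ from $\cE$ to any representation.
\end{proposition}

\subsection{Proof of Theorem \ref{thm_uni} assuming Propositions \ref{prop_one}
and \ref{prop_two}}
\label{subsec_proof}

Put $t=\beta-r$. Take $\cE$ and $f$ from Proposition \ref{prop_one}, and then
$\cV$ from Proposition \ref{prop_two} with $\delta=t/3$. Write the
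finite-dimensional space $\cV$ as an orthogonal sum of irreducible
representations, and let $S$ consist of the classes of the non-trivial summands.
Then
\[
\dim S\le\dim\cV\le\frac{9(1-\alpha)}{\alpha t^2}.
\]

Now let $(\cH,\pi)$ and $u$ be given, and take $J$ from Proposition
\ref{prop_one}. The finite-dimensional invariant subspace
$\cM=J(\bC\one+\cV)$ contains $J(\one+P_\cV f)$, so
\begin{equation}
\label{eq_dist}
\dist(u_A,\cM)\le\|J(f-P_\cV f)\|\le\frac{t}{3}.
\end{equation}
Let $\gamma\in U_{S,t/2}$. Since $\cM$ is a quotient of the representation
$\bC\oplus\cV$, every eigenvalue of $\pi(\gamma)$ on $\cM$ is either $1$ or an
eigenvalue of $\sigma(\gamma)$ for some $\sigma\in S$. As $\pi(\gamma)$ is
unitary, it follows that $\pi(\gamma)-I$ has norm at most $t/2$ on $\cM$. On
$\cM^\perp$ it has norm at most $2$.

Write $u=u'+u''$ along the invariant decomposition $\cH=\cM\oplus\cM^\perp$. The
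corresponding components of $u_A$ have norms at most $1$ and $t/3$, by
\eqref{eq_dist}. Hence, for every $a\in\Gamma$,
\begin{equation}
\label{eq_move}
\big|\langle u_A,\pi(a\gamma)u\rangle-\langle u_A,\pi(a)u\rangle\big|
\le\frac{t}{2}\|u'\|+\frac{2t}{3}\|u''\|\le\frac{5t}{6},
\end{equation}
where the last step is the Cauchy--Schwarz inequality.

Next we choose $a_o$. Taking $y=P_\pi u$ in \eqref{eq_average} gives
$\langle u_A,P_\pi u\rangle=\|P_\pi u\|^2$, so that
$\|u_A\|\ge\|P_\pi u\|\ge\sqrt{\beta}$. Taking $y=u_A$ then shows that the
average of $\real\langle u_A,\pi(a)u\rangle$ over $a\in A$ is
$\|u_A\|^2\ge\beta$. Therefore some $a_o\in A$ satisfies
$\real\langle u_A,\pi(a_o)u\rangle>\beta-t/6$. By \eqref{eq_move},
\[
\real\langle u_A,\pi(a_o\gamma)u\rangle>\beta-t=r,
\quad\textrm{for all $\gamma\in U_{S,t/2}$},
\]
which is \eqref{eq_incl}.

Finally, if $\alpha=1$ or $d_\Gamma=\infty$, then $\cV$ has no non-trivial
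summand, so $S=\emptyset$ and $\cM\subset\cH^\pi$. Letting $r$ tend to $\beta$ in
\eqref{eq_dist}, we get $u_A\in\cH^\pi$. \qed

\section{Proof of Proposition \ref{prop_one}}
\label{sec_one}

Let $\cE$ be the closure of $\cB(\Gamma)$ in $L^2(\lambda)$. If
$\varphi,\psi\in\cB(\Gamma)$, then $\varphi\overline{\psi}$ lies in
$\cB(\Gamma)$, where $\lambda$ is invariant. So the translations
$(\rho(\gamma)\varphi)(x)=\varphi(\gamma^{-1}x)$ preserve inner products on
$\cB(\Gamma)$, and extend to a representation on $\cE$ which fixes the constant
function $\one$. Put $f=P_\cE(\alpha^{-1}\chi_A-\one)$. Then
\[
\|f\|^2\le\lambda\big((\alpha^{-1}\chi_A-\one)^2\big)=\frac{1-\alpha}{\alpha}.
\]

Given a unit vector $u$ in $(\cH,\pi)$, define $C:\cH\to\cE$ by
$(Cy)(x)=\langle y,\pi(x)u\rangle$. This map is linear, and
$C\pi(\gamma)=\rho(\gamma)C$. For every finite orthonormal family $(e_i)$ in
$\cH$, Bessel's inequality gives
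\[
\sum_i\|Ce_i\|^2
=\int_\Gamma\sum_i|\langle e_i,\pi(x)u\rangle|^2\,d\lambda(x)\le1.
\]
Thus $J=C^*$ is an intertwiner with $\|J\|_{\HS}\le1$. Since
$\one+f=P_\cE(\alpha^{-1}\chi_A)$ and $Cy\in\cE$, we have
\[
\langle J(\one+f),y\rangle
=\langle\alpha^{-1}\chi_A,Cy\rangle
=\frac{1}{\alpha}\int_A\langle\pi(a)u,y\rangle\,d\lambda(a),
\quad\textrm{for all $y\in\cH$},
\]
that is, $J(\one+f)=u_A$. \qed

\section{Proof of Proposition \ref{prop_two}}
\label{sec_two}

Call a finite-dimensional invariant subspace $\cV\subset\cE$ \textbf{heavy} if
\[
\|P_\cV f\|^2\ge\delta^2\dim\cV.
\]
The zero subspace is heavy, and every heavy subspace has dimension at most
$\|f\|^2/\delta^2$. Let $\cV$ be a heavy subspace of largest dimension. The sum
of two orthogonal heavy subspaces is heavy, so no non-zero subspace of
$\cV^\perp$ is heavy.

Let $J$ be a Hilbert--Schmidt intertwiner defined on $\cE$, and apply
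\eqref{eq_spectral} to the intertwiner $J_o=J(I-P_\cV)$. The operator $J_o^*J_o$
commutes with $\rho$ and vanishes on $\cV$. Its eigenspaces $\cW_i$ with positive
eigenvalues $s_i$ are therefore invariant and orthogonal to $\cV$. None of them
is heavy, so
\[
\|J_of\|^2=\sum_i s_i\|P_{\cW_i}f\|^2
\le\delta^2\sum_i s_i\dim\cW_i
=\delta^2\|J_o\|_{\HS}^2\le\delta^2\|J\|_{\HS}^2.
\]
Since $J_of=J(f-P_\cV f)$, the proposition follows. \qed

\end{document}
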